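\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[text={6.5in,9.1in},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Zpl}{\mathbb{Z}_+}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Norm}[1]{\Big\|#1\Big\|}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\set}[1]{\underline{#1}}
\newcommand{\setn}[1]{\underline{#1}_0}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{A short proof of Roos's theorem on the closeness of convolutions}
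\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Roos (2010) bounded the total variation distance between a convolution of
$n$ probability distributions on a measurable Abelian group and the
$n$-fold convolution of a single distribution, with corrections of any
order. We give a short, self-contained proof of his main theorem, with all
its parameters and constants. The magic factor comes from the variance of a
sample mean. The terms of the expansion are estimated by applying the
triangle inequality to one polynomial identity. Krawtchouk polynomials,
discretization, contour integrals and Bessel functions are no longer
needed, and one constant improves.\medskip\\
{\small\emph{Keywords:} Convolutions, elementary symmetric polynomials,
exchangeability, magic factor, signed measures, total variation
distance.\medskip\\
MSC 2020 Subject Classification: Primary 60F05; secondary 60G50, 62E17.}
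\end{abstract}

\section{Introduction}
\subsection{Aim of the paper}
If independent summands have similar distributions $F_1,\dots,F_n$, the law
of their sum should be close to a convolution power $G^n$. The main theorem
of \citet[Theorem~2.1]{roo10} makes this precise on any measurable Abelian
group. Its bounds are explicit, do not involve a dimension, and contain a
magic factor $1/n$. Our aim is a simple proof of this theorem.

The original proof has two substantial steps, and we shorten both.
\begin{itemize}
\item[(i)] The magic factor comes from a smoothness estimate. Roos proves
it for finite mixtures by means of identities for multivariate Krawtchouk
polynomials, taken from \citet{roo01}. He then passes to general densities
by two limiting procedures, and to signed measures of non-zero mass by a
Hahn--Jordan decomposition. We obtain what is needed directly, by averaging
over exchangeable summands (Lemma~\ref{smooth}).
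\item[(ii)] The terms of the expansion are elementary symmetric polynomials
in signed measures. Roos estimates them with majorant series, Cauchy's
integral formula and a Bessel function. We use instead that a sum of
products is at most the largest first factor times the sum of the second
factors (Lemma~\ref{general}). This also gives a better constant.
\end{itemize}

Below we fix the notation and describe earlier work, including the ideas
that we borrow. The theorem is stated in Section~\ref{main} and proved in
Section~\ref{proofs}, where no result from the literature is used.

\subsection{Notation}
Throughout, $(\X,+)$ is an Abelian group with a $\sigma$-algebra $\A$ for
which subtraction is jointly measurable. We write $\M$ for the finite
signed measures on $(\X,\A)$ and $\F$ for the probability measures among
them. Multiplication in $\M$ is convolution, and an empty product is the
unit mass at $0$. The total variation norm
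$\norm{V}=\sup_{A\in\A}(V(A)-V(A^\cc))$ satisfies
$\norm{VW}\leq\norm{V}\,\norm{W}$ and equals $1$ on $\F$. The restriction
of $V$ to $B\in\A$ is $V|_B=V(B\cap\,\cdot\,)$. Let $\NN=\{1,2,\dots\}$,
$\Zpl=\NN\cup\{0\}$, $\set{n}=\{1,\dots,n\}$ and
$\setn{n}=\{0,\dots,n\}$. For $w\in\Zpl^n$, put $|w|=w_1+\dots+w_n$. We
agree that $0^0=1$ and that a maximum over the empty set is $0$.

\subsection{Known results}
For Bernoulli summands, \citet{ehm91} found the exact order of the distance
to the binomial law with the same mean. The multinomial case was treated by
\citet{loh92} with Stein's method and by \citet{roo01} with a Krawtchouk
expansion. \citet{roo10} removed a dimension factor from the latter bound.
His paper is the closest earlier work, and we know of no other proof of its
main theorem. We refer to it by the numbering of the arXiv version.

For real or complex numbers with sum zero, precise bounds on elementary
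symmetric polynomials are due to \citet{roo15} and \citet{HN24,HN26}. Han
and Niles-Weed use them to bound the $\chi^2$ divergence between a randomly
permuted sample from $F_1,\dots,F_n$ and an i.i.d.\ sample from the mean
$\overline F$ of these laws. Adding the coordinates gives bounds for
$\norm{\prod_jF_j-\overline F^n}$. These do not contain
Theorem~\ref{thm}, in which $G$ is arbitrary and the bound depends on norms
in the convolution algebra.

We keep the following from \citet{roo10}: the expansion, the way in which
the powers of $G$ are shared among its factors, the factorization
$1+y=\ee^y\cdot(1+y)\ee^{-y}$ that leads to the constant $c_1$, and the
final summation. His method in turn builds on \citet{lec60} and
\citet{ker64}. Averaging a density over exchangeable coordinates is also a
known device; it is used, for example, in the analysis of shuffling by
\citet{BBGN19}. Our contribution is to see that this device and the
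elementary estimate in (ii) can replace all the analytic machinery.

\section{Main result}\label{main}
\begin{theorem}[{\citealp[Theorem~2.1]{roo10}}]\label{thm}
Fix $n\in\NN$, $\ell\in\setn{n}$ and $F_1,\dots,F_n,G\in\F$, and write
$F_0=\overline F=\frac1n\sum_{j=1}^nF_j$. Define
\[
V_k=\sum_{J\subseteq\set{n}:\,|J|=k}\ \prod_{j\in J}(F_j-G),
\quad(k\in\setn{n}),\qquad W_\ell=\sum_{k=0}^\ell V_kG^{n-k},
\]
\[
c_1=\sup_{x>0}\frac{\ln(2-(1-x)\ee^x)}{x^2}=0.694025\ldots.
\]
For $j\in\setn{n}$, $k\in\set{n}$ and $\alpha\geq0$, define further
\[
M_{j,k}=(F_j-G)G^{\floor{(n-k)/k}},\qquad
\widetilde\nu_k=\Norm{\sum_{j=1}^nM_{j,k}},\qquad
\nu_{k,2}=\sum_{j=1}^n\norm{M_{j,k}}^2,
\]
\[
\theta_k=\frac1k\Big(\frac{\widetilde\nu_k^2}{4c_1}+\nu_{k,2}\Big),\qquad
\eta_{\ell,\alpha}=\max_{\ell<k\leq n}\frac{\theta_k}{k^\alpha},\qquad
\eta_\ell=\eta_{\ell,0}.
\]
\begin{itemize}
\item[\textup{(a)}] If $2\ee c_1\eta_\ell<1$, then, for every
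$\alpha\geq0$ and with $\beta=\lceil\alpha(\ell+1)/2\rceil$,
\begin{equation}\label{parta}
\Norm{\prod_{j=1}^nF_j-W_\ell}\leq(\ell+1)^\beta\,\beta!\,
\frac{(2\ee c_1\eta_{\ell,\alpha})^{(\ell+1)/2}}
{(1-\sqrt{2\ee c_1\eta_\ell})^{\beta+1}}.
\end{equation}
For $\alpha=0$, the right-hand side is
$(2\ee c_1\eta_\ell)^{(\ell+1)/2}/(1-\sqrt{2\ee c_1\eta_\ell})$.
\item[\textup{(b)}] For each $j\in\setn{n}$, let $B_j\in\A$ be a set such
that $F_j|_{B_j^\cc}$ has a density $f_j$ with respect to $G$, and put
\[
\delta_j=\frac{\norm{(F_j-G)|_{B_j}}+|(F_j-G)(B_j)|}{\sqrt{\ell+1}}
+\Big(\frac2n\int_{B_j^\cc}(f_j-1)^2\,\dd G\Big)^{1/2}.
\]
Then
\begin{equation}\label{partb}
\eta_\ell\leq\frac{(n\delta_0)^2}{4c_1}+\sum_{j=1}^n\delta_j^2.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] Our proof gives slightly more. It remains valid word for word if
$4c_1$ is replaced by the larger number $2\ee c_1$, both in the definition
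of $\theta_k$ and in (\ref{partb}).
\item[(b)] The main application is $G=\overline F$ and $\ell=1$. Here
$W_1=\overline F^n$, and each $F_j$ has an $\overline F$-density $f_j$.
Choosing $B_j\in\{\emptyset,\X\}$, we get
\[
\Norm{\prod_{j=1}^nF_j-\overline F^n}\leq
\frac{2\ee c_1\eta_1}{1-\sqrt{2\ee c_1\eta_1}},\qquad
\eta_1\leq\sum_{j=1}^n\min\Big\{\frac2n\int(f_j-1)^2\,\dd\overline F,\
\frac12\norm{F_j-\overline F}^2\Big\},
\]
the first inequality under the condition $2\ee c_1\eta_1<1$.
\item[(c)] The proof uses only the definition of $c_1$. For completeness,
we recall how Roos finds its value. With $L(x)=\ln(2-(1-x)\ee^x)$, the
derivative of $L(x)/x^2$ has the sign of $D(x)=xL'(x)-2L(x)$. We have
$D(0)=0$, $D(\infty)=-\infty$ and
$D'(x)=x^2(2\ee^{-x}-1)/(2\ee^{-x}-1+x)^2$. So $D$ has exactly one positive
zero, numerically $0.9362\ldots$, and the supremum is attained there. In
particular, $0<c_1<\infty$.
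\end{itemize}
\end{remark}

\section{Proofs}\label{proofs}
\subsection{A smoothness estimate for convolutions}
\begin{lemma}\label{smooth}
Let $m\in\NN$ and $G\in\F$, and let $U\in\M$ have a $G$-density $h$. Then
\[
\norm{UG^{m-1}}\leq|U(\X)|+\Big(\frac1m\int h^2\,\dd G\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume that the integral is finite. Take independent
$X_1,\dots,X_m$ with law $G$, and put $T=X_1+\dots+X_m$ and
$Y=\frac1m\sum_{i=1}^mh(X_i)$. Since $T$ is symmetric in the $X_i$,
\[
UG^{m-1}(A)=\E[h(X_1)\ind_A(T)]=\E[Y\ind_A(T)],\qquad(A\in\A).
\]
Hence $\norm{UG^{m-1}}\leq\E|Y|\leq|\E Y|+\sqrt{\operatorname{Var}Y}$.
Finally, $\E Y=U(\X)$ and
$\operatorname{Var}Y\leq\frac1m\int h^2\,\dd G$.
\end{proof}

\subsection{A general lemma}
\begin{lemma}\label{general}
Let $M_1,\dots,M_n\in\M$, $S=\sum_{j=1}^nM_j$, $s=\norm{S}$ and
$\nu=\sum_{j=1}^n\norm{M_j}^2$. For $k\in\set{n}$, the signed measure
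$E_k=\sum_{J\subseteq\set{n}:\,|J|=k}\prod_{j\in J}M_j$ satisfies
\[
\norm{E_k}\leq\Big(\frac{s^2+2\ee c_1\nu}{k}\Big)^{k/2}.
\]
\end{lemma}

\begin{proof}
The case $\nu=0$ is trivial. Otherwise, as both sides are homogeneous of
degree $k$ in $(M_1,\dots,M_n)$, we may rescale so that
$s^2+2\ee c_1\nu=\ee k$. We must then show that $\norm{E_k}\leq\ee^{k/2}$.

Write $(1+y)\ee^{-y}=\sum_{m\geq0}a_my^m$, so that $a_m=(-1)^m(1-m)/m!$.
The terms of degree $k$ in
$\prod_j(1+y_j)=\ee^{y_1+\dots+y_n}\prod_j\sum_ma_my_j^m$ form a polynomial
identity in $y_1,\dots,y_n$. With $y_j=M_j$, it reads
\begin{equation}\label{identity}
E_k=\sum_{w\in\Zpl^n:\,|w|\leq k}\frac{S^{k-|w|}}{(k-|w|)!}
\prod_{j=1}^na_{w_j}M_j^{w_j}.
\end{equation}
We need two scalar inequalities. By the definition of $c_1$,
\[
\sum_{m\geq0}|a_m|x^m=2-(1-x)\ee^x\leq\ee^{c_1x^2},\qquad(x\geq0).
\]
Since $(r!)^2=\prod_{i=1}^ri(r+1-i)\geq r^r$ and $x\leq\ee^{x/\ee}$, we also
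have
\[
\frac{s^r}{r!}\leq\Big(\frac{s^2}{r}\Big)^{r/2}\leq\ee^{s^2/(2\ee)},
\qquad(r\in\NN),
\]
and the resulting bound is trivial for $r=0$. Now take norms in
(\ref{identity}), replace the first factor by its largest value, and drop
the restriction $|w|\leq k$. This gives
\[
\norm{E_k}\leq\Big(\sup_{r\in\Zpl}\frac{s^r}{r!}\Big)
\prod_{j=1}^n\sum_{m\geq0}|a_m|\,\norm{M_j}^m
\leq\exp\Big(\frac{s^2}{2\ee}+c_1\nu\Big)=\ee^{k/2}.\qedhere
\]
\end{proof}

\subsection{Remaining proofs}
\begin{proof}[Proof of Theorem~\ref{thm}]
For $k\in\set{n}$, let $m_k=\floor{n/k}$. Then
$M_{j,k}=(F_j-G)G^{m_k-1}$ and $\frac{n}{2k}\leq m_k\leq\frac nk$.

(a) Expanding $\prod_j(G+(F_j-G))$, we find
\[
\prod_{j=1}^nF_j-W_\ell=\sum_{k=\ell+1}^nV_kG^{n-k}
=\sum_{k=\ell+1}^nG^{n-km_k}
\sum_{J\subseteq\set{n}:\,|J|=k}\ \prod_{j\in J}M_{j,k}.
\]
By Lemma~\ref{general} and $4\leq2\ee$, the term with index $k$ has norm at
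most $(2\ee c_1\theta_k)^{k/2}$. Write $k=\ell+1+i$ and
$x=\sqrt{2\ee c_1\eta_\ell}$. From
$\theta_k\leq k^\alpha\eta_{\ell,\alpha}$ and $\theta_k\leq\eta_\ell$, we
get
\[
(2\ee c_1\theta_k)^{k/2}\leq
(2\ee c_1\eta_{\ell,\alpha})^{(\ell+1)/2}\,k^\beta x^i.
\]
Here $k^\beta\leq(\ell+1)^\beta(i+1)^\beta
\leq(\ell+1)^\beta\beta!\binom{i+\beta}{\beta}$. Since
$\sum_{i\geq0}\binom{i+\beta}{\beta}x^i=(1-x)^{-\beta-1}$, summation over
$i$ yields (\ref{parta}).

(b) Let $j\in\setn{n}$ and $\ell<k\leq n$. Split
$F_j-G=(F_j-G)|_{B_j}+U$. The signed measure $U$ has the $G$-density
$(f_j-1)\ind_{B_j^\cc}$ and the total mass $-(F_j-G)(B_j)$.
Lemma~\ref{smooth} with $m=m_k$ gives
\[
\norm{M_{j,k}}\leq\norm{(F_j-G)|_{B_j}}+|(F_j-G)(B_j)|
+\Big(\frac{2k}{n}\int_{B_j^\cc}(f_j-1)^2\,\dd G\Big)^{1/2}
\leq\sqrt k\,\delta_j.
\]
Therefore $\nu_{k,2}\leq k\sum_{j=1}^n\delta_j^2$ and
$\widetilde\nu_k=n\norm{M_{0,k}}\leq\sqrt k\,n\delta_0$. This proves
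(\ref{partb}).
\end{proof}

\begin{remark}
The smoothness estimate of higher order in \citet[Lemma~4.2]{roo10} was not
needed above, but it follows in the same way. In Lemma~\ref{smooth},
suppose that $U(\X)=0$ and $\int h^2\,\dd G<\infty$, and let $k\in\set{m}$.
Let $Y$ be the average of the products $\prod_{i\in J}h(X_i)$ over all
$J\subseteq\set{m}$ with $|J|=k$. Then $U^kG^{m-k}(A)=\E[Y\ind_A(T)]$.
These products are pairwise orthogonal, so
\[
\norm{U^kG^{m-k}}\leq(\E Y^2)^{1/2}
=\binom mk^{-1/2}\Big(\int h^2\,\dd G\Big)^{k/2}.
\]
\end{remark}

\end{document}
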